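\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amssymb,amsthm,amsmath}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{question}[theorem]{Question}

\newcommand{\K}{\mathbb{K}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\DeclareMathOperator{\val}{val}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Trop}{Trop}

\title{Dissimilarity vectors of trees come from\\ a map of Grassmannians}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Iriarte Giraldo proved that the $m$-dissimilarity vectors of $n$-trees lie in
the tropical Grassmannian $\mathcal{G}_{m,n}$. We strengthen this inclusion to
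an equality: over the Puiseux series with rational coefficients, these vectors
form the tropicalization of the image of a single map $G(2,n)\to G(m,n)$, which
lifts the dissimilarity map point by point. Pachter and Speyer asked for a
lifting of this kind. For $4\leq m\leq n-2$, we show that none exists over the
real or complex Puiseux series. Over the latter, there are maps that work at a
general point above each tree, and we prove that their least degree is
$\binom{n}{2}-n+m$.
\end{abstract}

\section{Introduction.}

The $m$-dissimilarity vector of a weighted tree with $n$ leaves lists the
weights of its subtrees spanned by $m$ leaves. Write $\mathcal{D}_{m,n}$ for the
set of these vectors. Speyer and Sturmfels~\cite{SS} identified
$\mathcal{D}_{2,n}$ with the tropical Grassmannian $\mathcal{G}_{2,n}$, and
Pachter and Speyer~\cite{PS} posed two problems about larger $m$. After work of
Bocci and Cools~\cite{BC} and Cools~\cite{Cools} for $m\leq 5$, the first one was
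solved as follows.

\begin{theorem}[Iriarte Giraldo~\cite{Iriarte}]\label{th:old}
$\mathcal{D}_{m,n}\subseteq\mathcal{G}_{m,n}$.
\end{theorem}

Manon gave a proof by representation theory and an extension to flag
varieties~\cite{Manon1,Manon2}. Grinberg and Liber~\cite{GL} realize a wider
class of subtree weights by matrices with positive minors. Each of these
constructions starts from a given tree. The second problem asks for one
algebraic map that serves for all trees.

\begin{question}[Pachter and Speyer~\cite{PS}, Problem 4]\label{q:ps}
Is $\mathcal{D}_{m,n}$ the tropicalization of the image of a map
$G(2,n)\to G(m,n)$?
\end{question}

Pachter and Speyer observed that the Veronese map does this for $m=3$, and they
found no such ``geometric lifting'' for $m>3$. Caminata, Giansiracusa, Moon and
Schaffler~\cite{CGMS} showed that $\mathcal{D}_{4,7}$ is not balanced, so that
the answer is negative over algebraically closed fields. They obtained a
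positive answer after replacing dissimilarity vectors by a weighted variant.

We keep the original vectors. A point of $G(2,n)$ over the Puiseux series
$k\{\{t\}\}$, with nonzero Pl\"ucker coordinates, determines a tree. We call a
map an \emph{exact lifting over $k$} if it sends every such point to a point that
tropicalizes to a fixed multiple of the $m$-dissimilarity vector of its tree. A
\emph{lifting} is required to do so only at a general point above each tree. See
Definition~\ref{def:lift} for the precise conditions.

\begin{theorem}\label{th:exact}
Let $3\leq m<n$, and let $k$ be a field that admits a discrete valuation, for
instance $k=\Q$. Then there is an exact lifting $\Phi$ over $k$. If $X$ is the
image under $\Phi$ of the $k\{\{t\}\}$-points of $G(2,n)$ with nonzero Pl\"ucker
coordinates, then
$$\Trop X=\mathcal{D}_{m,n}.$$
\end{theorem}

Thus Question~\ref{q:ps} has an affirmative answer over $\Q\{\{t\}\}$, and this
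case implies Theorem~\ref{th:old}. There is no conflict with~\cite{CGMS}, since
points over a field that is not algebraically closed need not tropicalize to a
balanced set. Some hypothesis on $k$ is necessary.

\begin{theorem}\label{th:no}
Let $3\leq m<n$. An exact lifting over $\C$ exists if and only if $m=3$. An exact
lifting over $\R$ exists if and only if $m=3$ or $m=n-1$.
\end{theorem}

For $4\leq m\leq n-2$, then, the only local or global fields without an exact
lifting are $\R$ and $\C$. Over $\C$ we can still replace the Grassmannian in
Theorem~\ref{th:old} by a much smaller variety, with an explicit parametrization
of optimal degree.

\begin{theorem}\label{th:degree}
Let $4\leq m<n$. Liftings over $\C$ exist, and their least degree is
$$\binom{n}{2}-n+m.$$
For an explicit lifting of this degree, the Zariski closure $Y$ of the image
satisfies
$$\mathcal{D}_{m,n}\subseteq\Trop Y\subseteq\mathcal{G}_{m,n},
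\qquad \dim\Trop Y\leq 2n-3.$$
If $n\geq 2m-1$, then $\dim\Trop Y=\dim\mathcal{D}_{m,n}=2n-3$.
\end{theorem}

By comparison, $\mathcal{G}_{m,n}$ has dimension $m(n-m)+1$, and the Veronese
lifting for $m=3$ has degree $3$. The liftings in Theorems~\ref{th:exact}
and~\ref{th:degree} both come from one determinant computation,
Proposition~\ref{prop:det}.

\section{Definitions.}

Throughout, $3\leq m<n$, and $\sigma,\rho$ denote $m$-subsets of
$[n]=\{1,\dots,n\}$.

\subsection{The Tropical Grassmannian.}

Let $k$ be an infinite field and let $\K=k\{\{t\}\}=\bigcup_q k((t^{1/q}))$. For
$\omega\in\K$ put $\delta(\omega)=-\val(\omega)$, with $\delta(0)=-\infty$.
Working with $\delta$ gives the sign convention of~\cite{PS}.

For a set $X$ of $\K$-points of $G(m,n)$, consider all Pl\"ucker vectors
$(P_\sigma)$ of points of $X$, with any scaling, that have no zero entry. We
write $\Trop X$ for the closure in $\R^{\binom nm}$ of the set of resulting
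vectors $(\delta(P_\sigma))$. For a complex subvariety $Y\subseteq G(m,n)$, we
define $\Trop Y$ by using its $\C\{\{t\}\}$-points. In particular
$\mathcal{G}_{m,n}=\Trop G(m,n)$. If $Y$ is irreducible and $\Trop Y$ is nonempty,
then $\dim\Trop Y=\dim Y+1$ by~\cite[Theorem 3.3.5]{MS}.

\subsection{Phylogenetic Trees.}

\begin{definition}
An \emph{$n$-tree} is a tree with leaf set $[n]$, no nodes of degree two, and
real edge weights that are positive on the internal edges. For $A\subseteq[n]$,
let $d_A=d_A(T)$ be the total weight of the smallest subtree of $T$ containing
$A$. We put $D(m,T)=(d_\sigma)_\sigma$, and $\mathcal{D}_{m,n}$ is the set of all
vectors $D(m,T)$.
\end{definition}

As in~\cite{SS,CGMS}, pendant weights may have any sign, so the phylogenetic
trees of~\cite{Iriarte} are included. The set $\mathcal{D}_{m,n}$ is a finite union
of closed polyhedral cones. The vectors of \emph{rational} trees, those with
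rational weights, are dense in it.

For $|A|\geq2$ and $i\notin A$ we have the insertion formula
\begin{equation}\label{eq:insert}
2\,(d_{A\cup\{i\}}-d_A)=\min_{j,l\in A,\ j\neq l}\,(d_{ij}+d_{il}-d_{jl}).
\end{equation}
Indeed, $\frac12(d_{ij}+d_{il}-d_{jl})$ is the weight of the path from $i$ to the
path between $j$ and $l$. It consists of the path from $i$ to the subtree spanned
by $A$, followed by some internal edges, and for suitable $j,l$ there are no such
further edges.

\subsection{Liftings.}

For a $2\times n$ matrix $v$ with columns $v_1,\dots,v_n$, put
$p_{ij}=\det(v_i,v_j)$. Let $U(\K)$ be the set of such matrices over $\K$ with
$p_{ij}\neq0$ for all $i\neq j$. For $v\in U(\K)$, the numbers $\delta(p_{ij})$
satisfy the four-point condition, so there is a unique rational tree $T_v$ with
$d_{ij}(T_v)=\delta(p_{ij})$; see~\cite{SS}. We say that $v$ \emph{lies over}
$T_v$.

Every rational tree occurs, by the following construction from~\cite{SS,BC}.
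Scaling columns by powers of $t$ changes the pendant weights at will, so assume
that the tree is rooted and equidistant. Choose distinct $a(e)\in k$, and let
$h(e)$ be the height of the top node of the edge $e$. Take $v_i=(1,x_i)$, where
$x_i$ is the sum of $a(e)t^{-2h(e)}$ over the edges between the root and $i$.

For a polynomial $P$ in the $p_{ij}$ and a rational tree $T$, put
$$P[T]=\sup\{\delta(P(v)):v\in U(\K),\ T_v=T\}.$$
This number is finite unless $P$ is the zero function on matrices, because
perturbing the entries of $v$ by high powers of $t$ does not change $T_v$.

\begin{definition}\label{def:lift}
Let $(P_\sigma)$ be homogeneous polynomials of degree $N$ in the $p_{ij}$, with
coefficients in $k$. Assume that, as functions of $v$, they are nonzero and
satisfy the Pl\"ucker relations of $G(m,n)$. They define a rational map
$\Phi:G(2,n)\dashrightarrow G(m,n)$. Let $c>0$.
\begin{itemize}
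\item We call $(P_\sigma)$, or $\Phi$, a \emph{lifting over $k$} of \emph{degree}
$N$ and \emph{scale} $c$ if, for every rational tree $T$, the number
$P_\sigma[T]-c\,d_\sigma(T)$ is independent of $\sigma$.
\item We call it an \emph{exact lifting} if, for every $v\in U(\K)$, the number
$\delta(P_\sigma(v))-c\,d_\sigma(T_v)$ is finite and independent of $\sigma$.
\end{itemize}
\end{definition}

An exact lifting is a lifting. For $m=3$, the Veronese map
$P_{ijl}=p_{ij}p_{il}p_{jl}$ is an exact lifting of scale $2$ over every $k$.

\subsection{Scattering Matrices.}

Let $S$ be the free abelian group of symmetric integer arrays
$s=(s_{ij})_{i\neq j}$ with $\sum_{j\neq i}s_{ij}=0$ for every $i\in[n]$. Define
$$E_i(s)=\sum_{j\neq i}s_{ij}\,\frac{p_{jl}}{p_{ij}\,p_{il}},
\qquad\text{where } l\neq i.$$
This does not depend on $l$. Indeed, by the three-term Pl\"ucker relation,
$$\frac{p_{jl}}{p_{ij}p_{il}}-\frac{p_{jl'}}{p_{ij}p_{il'}}
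=-\frac{p_{ll'}}{p_{il}p_{il'}},$$
and the right side does not involve $j$. The $E_i(s)$ are the left sides of the
scattering equations of particle physics; see Cachazo, He and Yuan~\cite{CHY}.

Put $r=n-m$ and fix a basis of $S$. Let $s^1,\dots,s^r$ be linear combinations of
this basis whose coefficients are distinct indeterminates $z=(z_1,\dots,z_L)$.
The \emph{scattering matrix} is the $r\times n$ matrix $(E_i(s^a))$. Define
\begin{equation}\label{eq:P}
P_\sigma(z,v)=(-1)^{\sum_{i\in\sigma}i}\ \Big(\prod_{i<j}p_{ij}\Big)\
\det\big(E_i(s^a)\big)_{1\leq a\leq r,\ i\notin\sigma}.
\end{equation}
When the scattering matrix has rank $r$, these are Pl\"ucker coordinates of its
kernel, and otherwise they all vanish. So they satisfy the Pl\"ucker relations of
$G(m,n)$ identically in $z$ and $v$.

\section{Main Results.}

\subsection{Construction of Liftings.}

For a tree $T$, put $\gamma(T)=\sum_{i<j}d_{ij}-2d_{[n]}$.

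\begin{proposition}\label{prop:det}
The function $P_\sigma(z,v)$ is an integer polynomial in $z$ and the $p_{ij}$. It
is homogeneous of degree $r$ in $z$, has degree at most one in each entry of $z$,
and is homogeneous of degree $\binom n2-r$ in the $p_{ij}$. For every
$v\in U(\K)$, the largest value of $\delta$ on the coefficients of
$P_\sigma(z,v)\in\K[z]$ is
$$2d_\sigma(T_v)+\gamma(T_v).$$
\end{proposition}

The proof begins like that of the matrix-tree theorem. A different expression
for subtree weights by determinants and spanning forests is due to Hirai and
Yabe~\cite{HY}.

\begin{proof}
The claims about the degrees in $z$ hold because the rows of the determinant are
linear in disjoint sets of indeterminates.

Put $\tau=[n]\setminus\sigma$, fix $l\in\sigma$, and let
$q_{ij}=p_{ij}/(p_{il}p_{jl})=-q_{ji}$ for $i,j\neq l$. For $i\in\tau$ we have
$$E_i(s)=p_{il}^{-2}\sum_{j\neq i,l}\frac{s_{ij}}{q_{ij}}.$$
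Remove the factors $p_{il}^{-2}$ from the columns. What remains is the product of
two matrices. The first is $(s^a_{ij}/q_{ij})$, with columns indexed by the edges
of the complete graph on $[n]\setminus\{l\}$. The second is the signed incidence
matrix of that graph, restricted to the vertices in $\tau$. The nonzero maximal
minors of the second matrix equal $\pm1$, and they correspond to the spanning
forests in which each component has exactly one vertex in $\sigma\setminus\{l\}$.
Take these vertices as roots, and describe a forest by the map $f$ that sends
each $i\in\tau$ to its parent. The Cauchy--Binet formula gives
\begin{equation}\label{eq:forest}
\det\big(E_i(s^a)\big)_{a,\ i\in\tau}
=\sum_f c_f(z)\prod_{i\in\tau}\frac{p_{f(i)\,l}}{p_{i\,f(i)}\,p_{il}},
\qquad c_f\in\Z[z].
\end{equation}
The $2r$ pairs $\{i,f(i)\}$ and $\{i,l\}$ in each denominator are distinct. Hence
$P_\sigma$ is a polynomial of the stated degree in the $p_{ij}$.

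Now fix $v\in U(\K)$ and a forest $f$. Order $\tau$ so that parents precede
children. For $i\in\tau$, let $A$ consist of $\sigma$ and the elements preceding
$i$. Then $f(i)$ and $l$ are distinct elements of $A$. By~\eqref{eq:insert}, the
factor indexed by $i$ in~\eqref{eq:forest} has
$\delta\leq 2d_A-2d_{A\cup\{i\}}$. Summing over $i$, we see that every
coefficient of the determinant has $\delta\leq 2d_\sigma-2d_{[n]}$.

It remains to attain this bound at some integer point $z$, that is, for some
$s^1,\dots,s^r\in S$. Write $\tau=\{i_1,\dots,i_r\}$. Given $a$, put $i=i_a$ and
$A=\sigma\cup\{i_1,\dots,i_{a-1}\}$. Choose $j,j'\in A$ attaining the minimum
in~\eqref{eq:insert}. Since $m\geq3$, there is a third element $h\in A$. Define
$s^a\in S$ by
$$s^a_{ij}=s^a_{hj'}=1,\qquad s^a_{ij'}=s^a_{hj}=-1,$$
with zeros on all other pairs. Then $E_{i_{a'}}(s^a)=0$ for $a'>a$, so the matrix
is triangular. Using $j'$ as the reference index, its diagonal entry is
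$E_i(s^a)=p_{jj'}/(p_{ij}p_{ij'})$, which has $\delta=2d_A-2d_{A\cup\{i\}}$. The
determinant therefore has $\delta=2d_\sigma-2d_{[n]}$. Multiplying by
$\prod_{i<j}p_{ij}$ completes the proof.
\end{proof}

For $v\in U(\K)$, let $\overline{P}_{\sigma,v}\in k[z]$ be the coefficient of
$t^{-2d_\sigma(T_v)-\gamma(T_v)}$ in $P_\sigma(z,v)$. The proposition says that
this polynomial is nonzero. It also gives
\begin{equation}\label{eq:bound}
\delta(P_\sigma(\zeta,v))\leq 2d_\sigma(T_v)+\gamma(T_v)
\quad\text{whenever all entries of $\zeta\in\K^L$ have $\delta\leq0$.}
\end{equation}
For $\zeta\in k^L$, equality holds exactly when
$\overline{P}_{\sigma,v}(\zeta)\neq0$.

\begin{example}
Let $m=4$ and $n=5$, so that the scattering matrix has one row. Take $v_5=(0,1)$
and $v_i=(1,x_i)$ for $i\leq4$, where $x=(0,\,t^{-2},\,t^{-6},\,t^{-6}+t^{-4})$.
The tree $T_v$ has pendant weights $1,1,2,2,-3$, and internal edges of weights
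$2$ and $1$ cutting off $\{1,2\}$ and $\{3,4\}$. Its total weight is $6$. Omitting
the leaves in turn gives $D(4,T_v)=(5,5,4,4,9)$. The leading terms of
$E_1,\dots,E_5$ are
$$s_{12}t^2,\quad -s_{12}t^2,\quad s_{34}t^4,\quad -s_{34}t^4,\quad
-(s_{35}+s_{45})t^{-6}.$$
Their values of $\delta$ are $(-2,-2,-4,-4,6)=2D(4,T_v)-(12,\dots,12)$.
\end{example}

To obtain equality in~\eqref{eq:bound} for every $v$, we let $\zeta$ depend
rationally on $v$. The tool is the classical fact that the form
$\sum_{j=1}^M\pi^jX_j^M$, for a uniformizer $\pi$, always has a single dominant
term. The use of such denominators to build bounded rational functions is in the
spirit of Kochen~\cite{Kochen}.

\begin{proof}[Proof of Theorem~\ref{th:exact}]
Let $u:k^*\to\Z$ be a discrete valuation and let $u(\pi)=1$. For
$\omega\in\K^*$ with leading coefficient $\omega_0$, put
$\nu(\omega)=(\val(\omega),u(\omega_0))$. This is a valuation on $\K$ with values
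in $\Q\times\Z$, ordered lexicographically. The least positive value is $(0,1)$.

Let $F(z,v)=\prod_\sigma P_\sigma(z,v)$. It has degree at most $B=\binom nm$ in
each entry of $z$. List the points of the grid $\{1,\pi,\dots,\pi^B\}^L$ as
$\zeta_1,\dots,\zeta_M$, and put $g_j=F(\zeta_j,v)$. By Lagrange interpolation,
each coefficient of $F(z,v)\in\K[z]$ is a linear combination of $g_1,\dots,g_M$
with constants in $k$ that do not depend on $v$. Choose an integer $\kappa\geq1$
such that all these constants have $u>-\kappa$. Define
$$w_j=(\pi^jg_j^M)^\kappa,\qquad W=\sum_{j=1}^M w_j,\qquad
\zeta(v)=\sum_{j=1}^M\frac{w_j}{W}\,\zeta_j.$$

Fix $v\in U(\K)$. The product of the polynomials $\overline{P}_{\sigma,v}$ is
nonzero, so the largest value of $\delta$ on the coefficients of $F(z,v)$ is
$$\Sigma=\sum_\sigma\big(2d_\sigma(T_v)+\gamma(T_v)\big).$$
By interpolation, $\max_j\delta(g_j)\geq\Sigma$. In particular, some $g_j$ is
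nonzero.

For the nonzero $g_j$, the values $\nu(\pi^jg_j^M)=M\nu(g_j)+(0,j)$ are distinct,
since their second entries differ modulo $M$. Let $j=h$ give the least one. Then
$W\neq0$ and
$$\nu(w_j/W)\geq(0,\kappa)\quad\text{for } j\neq h.$$
The index $h$ also minimizes $\nu(g_j)$. For if $\nu(g_j)<\nu(g_h)$, then
$$M\nu(g_j)+(0,j)\leq M\nu(g_h)+(0,j-M)<M\nu(g_h)+(0,h).$$
It follows that $\delta(g_h)\geq\Sigma$, and that every coefficient of $F(z,v)$
has $\nu>\nu(g_h)-(0,\kappa)$.

The entries of $\zeta(v)-\zeta_h=\sum_{j\neq h}(w_j/W)(\zeta_j-\zeta_h)$ have
$\nu\geq(0,\kappa)$. So the entries of $\zeta(v)$ have $\nu\geq0$, and the values
of any monomial at $\zeta(v)$ and at $\zeta_h$ differ by an element with
$\nu\geq(0,\kappa)$. Consequently
$$\nu\big(F(\zeta(v),v)-g_h\big)>\nu(g_h),$$
and $\delta(F(\zeta(v),v))=\delta(g_h)\geq\Sigma$. The
inequalities~\eqref{eq:bound} apply to $\zeta(v)$, and their right sides add up
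to $\Sigma$. Hence they are all equalities.

Finally, put
$$\widetilde P_\sigma(v)=P_\sigma\Big(\sum_jw_j\zeta_j,\ v\Big)
=W^r\,P_\sigma(\zeta(v),v).$$
The $w_j$ are homogeneous polynomials of one degree in the $p_{ij}$, with
coefficients in $k$, and therefore so are the $\widetilde P_\sigma$. They form an
exact lifting $\Phi$ of scale $2$.

The Pl\"ucker vectors of $\Phi(v)$ give the vectors $2D(m,T_v)+(a,\dots,a)$ with
$a\in\Q$. The constant can be absorbed by adding $a/m$ to each pendant weight. As
$v$ varies we thus obtain exactly the $m$-dissimilarity vectors of rational
trees, and their closure is $\mathcal{D}_{m,n}$.
\end{proof}

\subsection{The Least Degree.}

\begin{proposition}\label{prop:lower}
Let $4\leq m<n$. If a lifting over $\C$ has degree $N$ and scale $c$, then $b=c/2$
is a positive integer and $N\geq b\left(\binom n2-n+m\right)$.
\end{proposition}

\begin{proof}
\emph{Step 1: reduction to multihomogeneous polynomials.} Write a polynomial $P$
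in the $p_{ij}$ as the sum of its nonzero components $P^\alpha$, where $P^\alpha$
has degree $\alpha_i$ in the column $v_i$. For $a\in\Q^n$, let $T+a$ be obtained
from $T$ by adding $a_i$ to the $i$th pendant weight. Then
$$P[T+a]=\max_\alpha\,\big(P^\alpha[T]+\alpha\cdot a\big).$$
Here $\leq$ holds because the matrices over $T+a$ arise from those over $T$ by
multiplying each $v_i$ by $t^{-a_i}$. For $\geq$, multiply each $v_i$ by a
general complex number as well, so that the leading terms of different
components do not cancel.

Choose $a$ so that the numbers $\alpha\cdot a$ are distinct for the finitely many
multidegrees with $\sum\alpha_i=2N$. Let $Q_\sigma$ be the component of $P_\sigma$
that maximizes $\alpha\cdot a$, and let $\alpha(\sigma)$ be its multidegree. Apply
the lifting condition to $T+\mu a$ for large rational $\mu$, and compare the
terms independent of $\mu$. This gives
\begin{equation}\label{eq:Q}
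Q_\sigma[T]-c\,d_\sigma(T)\quad\text{is independent of $\sigma$, for every
rational tree $T$.}
\end{equation}
Varying the pendant weights in~\eqref{eq:Q} shows that
$\alpha(\sigma)=\beta+c\,\mathbf{1}_\sigma$ for one vector $\beta$. Thus
$2N=\sum_i\beta_i+cm$. It suffices to prove that $b$ is an integer and that
$\beta_i\geq b(n-3)$ for all $i$. By symmetry we take $i=1$. Fix $\rho$ with
$1\notin\rho$, so that $Q_\rho$ has degree $\beta_1$ in $v_1$.

\emph{Step 2: if $1,j\in\sigma$, then $p_{1j}^{\,b}$ divides $Q_\sigma$.} Let $T$
be the tree with $d_{1j}=-2$ and all other distances zero.
By~\eqref{eq:insert}, $d_\sigma=-1$ and $d_\rho=0$. For $Q=Q_\sigma$ or $Q_\rho$,
write $Q=p_{1j}^eH$, where $H$ is a polynomial in the entries of $v$ that is not
divisible by the irreducible polynomial $p_{1j}$. We claim that $Q[T]=-2e$.

Choose distinct $h,l\notin\{1,j\}$. The polynomial $H$ is invariant under
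$SL_2(\K)$. Any $v$ over $T$ can be moved by this group so that $v_h=(1,0)$ and
$v_l=(0,p_{hl})$. Then all entries have $\delta\leq0$, so $\delta(H(v))\leq0$. On
the other hand, there is a complex matrix at which $p_{1j}$ vanishes while $H$
and all other minors do not. Replacing its column $v_1$ by $v_1+t^2v_h$ gives a
matrix over $T$ with $\delta(H)=0$. This proves the claim.

By~\eqref{eq:Q}, the exponent $e$ for $Q_\sigma$ exceeds that for $Q_\rho$ by
$b$. So $b$ is an integer and $p_{1j}^{\,b}$ divides $Q_\sigma$.

\emph{Step 3: moving leaf $1$ along a caterpillar.} Let $y>2$ be rational and not
an integer. Put $y_1=y$ and $y_i=i$ for $2\leq i\leq n-1$. The matrices with
$$v_n=(0,1),\qquad v_2=(1,0),\qquad v_i=(1,x_i),\quad \delta(x_i)=y_i
\quad(i\neq2,n)$$
all lie over one tree $T_y$. It has $d_{in}=0$ and $d_{ij}=\max(y_i,y_j)$ for
$i,j<n$. Conversely, any matrix over $T_y$ can be brought to this form by using
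$SL_2(\K)$ and scaling columns by elements with $\delta=0$. These operations do
not change $\delta(Q_\sigma)$.

Regard $Q_\sigma$ as a polynomial in the $x_i$, and let $\varphi_\sigma(y)$ be its
weighted degree when $x_i$ has weight $y_i$. We have just seen that
$Q_\sigma[T_y]=\varphi_\sigma(y)$. As a function of the real variable $y$, the
weighted degree of a polynomial is convex and piecewise linear, and it is
additive on products. The slopes of $\varphi_\rho$ lie between $0$ and $\beta_1$.

Fix $j\in\{3,\dots,n-1\}$. Since $m\geq4$, we can choose
$\sigma\supseteq\{1,2,j,n\}$. By Step 2, $(x_j-x_1)^b$ divides $Q_\sigma$, so the
slope of $\varphi_\sigma$ increases by at least $b$ at $y=j$. Start from $\{2,n\}$
and insert the other leaves of $\sigma$ in increasing order of $y_i$.
Then~\eqref{eq:insert} gives
$$2d_\sigma(T_y)=\sum_{i\in\sigma\setminus\{2,n\}}y_i,$$
which is affine in $y$. Also $d_\rho(T_y)$ does not depend on $y$.
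By~\eqref{eq:Q} and continuity, $\varphi_\sigma-\varphi_\rho$ is affine for $y>2$.
So the slope of $\varphi_\rho$ also increases by at least $b$ at $y=j$. This holds
for $n-3$ values of $j$, whence $\beta_1\geq b(n-3)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:degree}]
In~\eqref{eq:P}, substitute
$$\zeta=\big(2^{1/2},\,2^{1/4},\,\dots,\,2^{1/2^L}\big)$$
for $z$. The squarefree monomials in these numbers are $2^{j/2^L}$ for
$0\leq j<2^L$, and they are linearly independent over $\Q$ by Eisenstein's
criterion. If $v\in U(\Q\{\{t\}\})$, then $\overline{P}_{\sigma,v}$ is a nonzero
rational combination of squarefree monomials, so it does not vanish at $\zeta$.

Thus~\eqref{eq:bound} holds for all $v\in U(\C\{\{t\}\})$, with equality for all
$\sigma$ when $v\in U(\Q\{\{t\}\})$. There is a matrix of the latter kind over
every rational tree. Hence the $P_\sigma(\zeta,v)$ form a lifting over $\C$ of
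scale $2$ and degree $\binom n2-n+m$. By Proposition~\ref{prop:lower}, no lifting
has smaller degree.

The same matrices show that $\Trop Y$ contains $2D(m,T)$ for every rational tree
$T$. Since it is closed, it contains $\mathcal{D}_{m,n}$. The variety $Y$ is
irreducible of dimension at most $\dim G(2,n)=2n-4$, so $\dim\Trop Y\leq2n-3$. If
$n\geq2m-1$, then a tree with positive weights is determined by its
$m$-dissimilarity vector~\cite{PS}. The $2n-3$ edge weights of a binary tree then
give a cone of dimension $2n-3$ in $\mathcal{D}_{m,n}$.
\end{proof}

\subsection{Real and Complex Coefficients.}

\begin{proof}[Proof of Theorem~\ref{th:no}]
The Veronese map handles $m=3$. For $m=n-1$ there are no Pl\"ucker relations, and
over $\R$ we take
$$P_{[n]\setminus\{i\}}=\Big(\prod_{j<l}p_{jl}\Big)^2
\sum_{j<l,\ j,l\neq i}\Big(\frac{p_{jl}}{p_{ij}p_{il}}\Big)^2.$$
Leading terms cannot cancel in a real sum of squares. By~\eqref{eq:insert}, this
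is an exact lifting of scale $4$.

Conversely, let $(P_\sigma)$ be an exact lifting of scale $c=2b$ over $k=\R$ or
$\C$. We restrict it to two families $v(\lambda)$ with entries in $k[t,\lambda]$.
For each family, write $P_\sigma(v(\lambda))=t^{e_\sigma}(h_\sigma+t\,g_\sigma)$
with $0\neq h_\sigma\in k[\lambda]$ and $g_\sigma\in k[t,\lambda]$. For
$\lambda_0\in k$ and all small rational $\varepsilon>0$,
\begin{equation}\label{eq:eps}
\delta(P_\sigma)=
\begin{cases}
-e_\sigma-\varepsilon\ord_{\lambda_0}h_\sigma
 &\text{at }\lambda=\lambda_0+t^{\varepsilon},\\
-e_\sigma+\varepsilon\deg h_\sigma&\text{at }\lambda=t^{-\varepsilon}.
\end{cases}
\end{equation}
By comparing coefficients of $\varepsilon$, exactness therefore determines the
order of $h_\sigma/h_\rho$ at each point of $k$, as well as
$\deg h_\sigma-\deg h_\rho$.

\emph{First family.} Let $v_1=(1,\lambda)$ and $v_i=(1,i)$ for $i\geq2$. At
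$\lambda=\lambda_0+t^\varepsilon$ we have $d_\sigma=-\varepsilon/2$ if
$1\in\sigma$ and $\lambda_0\in\sigma\setminus\{1\}$, and $d_\sigma=0$ otherwise.
At $\lambda=t^{-\varepsilon}$ we have $d_\sigma=\varepsilon$ if $1\in\sigma$, and
$d_\sigma=0$ otherwise. By~\eqref{eq:eps}, all the $e_\sigma$ are equal, and the
following hold whenever $1\notin\rho$.
\begin{itemize}
\item If $1\notin\sigma$, then $h_\sigma/h_\rho$ has no zeros or poles in $k$.
\item If $1\in\sigma$, then $h_\sigma/h_\rho$ has a zero of order $b$ at each
point of $\sigma\setminus\{1\}$, and no other zeros or poles in $k$. Moreover
$\deg h_\sigma-\deg h_\rho=2b$.
\end{itemize}
In particular, $b$ is a positive integer. If $k=\C$, counting zeros gives
$b(m-1)=2b$, so $m=3$. From now on let $k=\R$ and suppose that $4\leq m\leq n-2$.
Nonreal zeros and poles come in pairs, so $b(m-1)$ is even.

\emph{Second family.} Let $v_1=(1,\lambda)$, $v_2=(1-t\lambda,\ \lambda+t)$ and
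$v_i=(1,i)$ for $i\geq3$. Then, for $i\geq 3$,
$$p_{12}=t(1+\lambda^2),\qquad p_{1i}=i-\lambda,\qquad
p_{2i}=i-\lambda-t(1+i\lambda).$$
Take $\sigma=\{1,\dots,m\}$ and $\rho=\{3,\dots,m+2\}$, so that $d_\rho=0$. Since
$m\geq4$, we can compute $d_\sigma$ from~\eqref{eq:insert} by inserting the leaves
$1$ and $2$ into $\{3,\dots,m\}$. At $\lambda=\lambda_0+t^\varepsilon$ this gives
$d_\sigma=-(1+\varepsilon)/2$ if $\lambda_0\in\{3,\dots,m\}$, and $d_\sigma=-1/2$
for all other real $\lambda_0$. At $\lambda=t^{-\varepsilon}$ it gives
$d_\sigma=-1/2+2\varepsilon$. So the orders of $h_\sigma/h_\rho$ at real points
add up to $b(m-2)$, while $\deg h_\sigma-\deg h_\rho=4b$. Hence $b(m-2)$ is even,
and therefore $b$ is even.

Now return to the first family and put $A=\{5,\dots,m+2\}$. Since the $e_\sigma$
are equal, a three-term Pl\"ucker relation gives $f+g=1$, where
$$f=\frac{h_{12A}\,h_{34A}}{h_{13A}\,h_{24A}},\qquad
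g=\frac{h_{14A}\,h_{23A}}{h_{13A}\,h_{24A}}.$$
On the real line, $f$ has a zero of order $b$ at $2$, and $g$ has a zero of order
$b$ at $4$. Both have a pole of order $b$ at $3$, and they have no other real
zeros or poles. As $b$ is even, neither function changes sign. Since
$f(4)=g(2)=1$, both are nonnegative. Then $f+g=1$ forces them to be bounded, which
contradicts the pole at $3$.
\end{proof}

Three points remain open. We have not decided whether exact liftings exist over
every field that is neither algebraically closed nor real closed. We have not
determined the least degree of an exact lifting over $\Q$; the one constructed
here has much larger degree than the bound of Proposition~\ref{prop:lower}.
Finally, Theorem~\ref{th:no} concerns maps that respect the tree of each point. It
does not rule out a real map whose image tropicalizes to $\mathcal{D}_{m,n}$ in
some other way.

\begin{thebibliography}{99}

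\bibitem{BC} C. Bocci and F. Cools, \emph{A tropical interpretation of
$m$-dissimilarity maps}, Appl. Math. Comput. \textbf{212} (2009), 349--356.

\bibitem{CHY} F. Cachazo, S. He and E. Y. Yuan, \emph{Scattering equations and
Kawai--Lewellen--Tye orthogonality}, Phys. Rev. D \textbf{90} (2014), 065001.

\bibitem{CGMS} A. Caminata, N. Giansiracusa, H.-B. Moon and L. Schaffler,
\emph{Point configurations, phylogenetic trees, and dissimilarity vectors}, Proc.
Natl. Acad. Sci. USA \textbf{118} (2021), arXiv:2005.02629.

\bibitem{Cools} F. Cools, \emph{On the relation between weighted trees and
tropical Grassmannians}, J. Symbolic Comput. \textbf{44} (2009), 1079--1086.

\bibitem{GL} D. Grinberg and B. Liber, \emph{Positive greedoids from concave
phylogenetic functions}, arXiv:2612.02365.

\bibitem{HY} H. Hirai and A. Yabe, \emph{A combinatorial formula for principal
minors of a matrix with tree-metric exponents and its applications}, J. Combin.
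Theory Ser. A \textbf{133} (2015), 261--279.

\bibitem{Iriarte} B. Iriarte Giraldo, \emph{Dissimilarity vectors of trees are
contained in the tropical Grassmannian}, Electron. J. Combin. \textbf{17} (2010),
N6.

\bibitem{Kochen} S. Kochen, \emph{Integer valued rational functions over the
$p$-adic numbers: a $p$-adic analogue of the theory of real fields}, Proc.
Sympos. Pure Math. \textbf{12}, Amer. Math. Soc., 1969, 57--73.

\bibitem{MS} D. Maclagan and B. Sturmfels, \emph{Introduction to tropical
geometry}, Grad. Stud. Math. \textbf{161}, Amer. Math. Soc., 2015.

\bibitem{Manon1} C. Manon, \emph{Dissimilarity maps on trees and the
representation theory of $SL_m(\C)$}, J. Algebraic Combin. \textbf{33} (2011),
199--213.

\bibitem{Manon2} C. Manon, \emph{Dissimilarity maps on trees and the
representation theory of $GL_n(\C)$}, arXiv:1107.3668.

\bibitem{PS} L. Pachter and D. Speyer, \emph{Reconstructing trees from subtree
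weights}, Appl. Math. Lett. \textbf{17} (2004), 615--621.

\bibitem{SS} D. Speyer and B. Sturmfels, \emph{The tropical Grassmannian}, Adv.
Geom. \textbf{4} (2004), 389--411.

\end{thebibliography}

\end{document}
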